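\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vh}{\boldsymbol{h}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vx}{\boldsymbol{x}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\bf Simultaneous Phase Retrieval and Blind Deconvolution:\\ Linear Sample Complexity and a Sharp Phase Transition}
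\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the convex program of Ahmed, Aghasi and Hand, which recovers two signals in random subspaces of dimensions $k$ and $n$ from $m$ Fourier magnitudes of their convolution. The known guarantee concerns one fixed pair of signals, requires $m\gtrsim(k+n)\log^2m$, and bounds the error by the square root of the noise level. We prove that $m\ge C(k+n)$ measurements suffice for all pairs at once, with error linear in the noise. Both orders are optimal. A penalized version also tolerates a constant fraction of arbitrary outliers. We then show that the program has a sharp phase transition when $k,n,m$ grow proportionally: above a critical value of $m/(k+n)$ a fixed pair is recovered stably, and below it recovery fails even without noise. The critical value is characterized by a dimension-free convex feasibility problem. For real signals with $k=n$ it lies between $17.6$ and $62.5$.
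\end{abstract}

\textbf{Keywords:} Blind Deconvolution, Phase Retrieval, Hyperbolic Constraints, Dual Certificates, Phase Transitions

\section{Introduction}

This paper asks how many measurements a convex program needs to separate two signals when only the Fourier magnitudes of their convolution are recorded. Let $\F$ be $\R$ or $\C$, let $\vw,\vx\in\F^m$, and let $F$ be the unitary DFT matrix. The data are a possibly noisy version of
\begin{equation}\label{eq:conv}
|F(\vw\circledast\vx)|,
\end{equation}
where $\circledast$ is circular convolution. Such data arise in crystallography and in visible light communication; see \cite{AAH19}.

Ahmed, Aghasi and Hand \cite{AAH18,AAH19} introduced a convex relaxation for signals in known subspaces of dimensions $k$ and $n$. For Gaussian subspaces they proved recovery of a fixed pair from $m\gtrsim(k+n)\log^2m$ measurements. Later work has treated the problem as low-rank tensor recovery \cite{LTW19,LQZL25}; the guarantees in \cite{LQZL25} concern a surrogate sensing model. We know of no improvement of the main theorem of \cite{AAH19}.

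More is known for phase retrieval alone. Cand\`es and Li \cite{CL14} removed the logarithm from the PhaseLift guarantee of \cite{CSV13} with a truncated dual certificate, and Hand \cite{Hand17} proved robustness to a constant fraction of outliers. These are the models for our first two theorems. Sharp thresholds are well understood for convex programs with i.i.d.\ Gaussian linear measurements \cite{ALMT14}, and a threshold for PhaseLift is stated in \cite{ASH19} on the basis of a universality principle. The program considered here has nonlinear, one-sided constraints, and we use no universality principle.

\textbf{Main Contributions.} We remove the logarithmic factors from the theorem of \cite{AAH19}, make it uniform over the signals, and replace the square root of the noise level by the noise level itself. We then prove that the program has a sharp threshold, and we identify it. The proof passes the dual certificate problem to an infinite-dimensional limit and back. It uses the Gaussian conditioning technique of \cite{Bol14,BM11}. The idea of representing a Gaussian matrix in the limit by an operator on a space of random variables appears in \cite{YL23}. The main additional steps are to control operator norms of adaptively weighted matrices in this limit, and to turn a limiting certificate into a strict one.

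\subsection{Observations in Matrix Form}

Let $\vw=B\vh^\natural$ and $\vx=C\vm^\natural$, where $B$ and $C$ are known and $\vh^\natural\in\F^k$, $\vm^\natural\in\F^n$ are nonzero. Write $b_\ell^*$ and $c_\ell^*$ for the rows of $FB$ and $FC$. Up to a known factor, the entries of \eqref{eq:conv} and their noisy versions are
\begin{equation}\label{eq:meas}
\tilde y_\ell=|b_\ell^*\vh^\natural|\,|c_\ell^*\vm^\natural|,\qquad y_\ell=\tilde y_\ell(1+\xi_\ell),\qquad \xi_\ell\ge-1,\qquad \ell=1,\dots,m .
\end{equation}
As in \cite{AAH19}, we assume that the $b_\ell$ and $c_\ell$ are independent standard Gaussian vectors over $\F$. Their entries have $\E|\cdot|^2=1$; the choice of variance is immaterial. This is exactly the model \eqref{eq:conv} when $B,C$ are complex Gaussian. When $B,C$ are real Gaussian, the frequencies $1\le\ell<m/2$ follow the complex model. We set $\beta=1$ for $\F=\R$ and $\beta=2$ for $\F=\C$.

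The data are unchanged if one signal is multiplied by a scalar and the other is divided by it. We therefore aim to recover
\[
\tilde H=\sigma\frac{\vh^\natural\vh^{\natural*}}{|\vh^\natural|^2},\qquad
\tilde M=\sigma\frac{\vm^\natural\vm^{\natural*}}{|\vm^\natural|^2},\qquad \sigma=|\vh^\natural|\,|\vm^\natural|,
\]
where $|\cdot|$ is the Euclidean norm. We measure the error in nuclear norm, which dominates the Frobenius norm:
\[
\err(H,M)=\|H-\tilde H\|_*+\|M-\tilde M\|_* .
\]

\subsection{The Convex Relaxation}

Put $u_{1,\ell}=b_\ell^*Hb_\ell$ and $u_{2,\ell}=c_\ell^*Mc_\ell$. The program of \cite{AAH19} is
\begin{equation}\label{eq:P}
\text{minimize }\Tr H+\Tr M\quad\text{subject to}\quad u_{1,\ell}u_{2,\ell}\ge y_\ell^2\ \ (\ell=1,\dots,m),\quad H,M\succeq0 .
\end{equation}
Almost surely it has a minimizer. As noted in \cite{AAH19}, every minimizer has $\Tr H=\Tr M$, since otherwise a rescaling $(aH,a^{-1}M)$ lowers the objective.

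One very large $y_\ell$ can ruin \eqref{eq:P}, so we also consider a penalized version. The least $r\ge0$ with $(u_{1,\ell}+r)(u_{2,\ell}+r)\ge y_\ell^2$ is
\[
r_\ell(H,M;y)=\tfrac12\Big[\sqrt{4y_\ell^2+(u_{1,\ell}-u_{2,\ell})^2}-u_{1,\ell}-u_{2,\ell}\Big]_+ .
\]
Up to a weight, this is the convex loss used in the analysis of \cite{AAH19}. The penalized program is
\begin{equation}\label{eq:Ppen}
\text{minimize }\Tr H+\Tr M+\frac{\Lambda}{m}\sum_{\ell=1}^m r_\ell(H,M;y)\quad\text{subject to}\quad \Tr H=\Tr M,\quad H,M\succeq0 .
\end{equation}

\subsection{Main Results}

Write $a_+=\max(a,0)$ and $a_-=\max(-a,0)$.

\begin{theorem}[Uniform Stable Recovery]\label{thm:stable}
There are absolute constants $C,c>0$ such that, if $m\ge C(k+n)$, the following holds with probability at least $1-e^{-cm}$. For all $\vh^\natural,\vm^\natural$ and all $\xi$ as in \eqref{eq:meas}, every minimizer of \eqref{eq:P} satisfies
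\[
\err(\widehat H,\widehat M)\le C\sigma\Big(\|\xi_+\|_\infty+\min_{|\cO|\le cm}\frac1m\sum_{\ell\notin\cO}(\xi_\ell)_-\Big)\le 2C\sigma\|\xi\|_\infty .
\]
\end{theorem}

\begin{corollary}[Exact Recovery]
On the same event, for every pair of signals, $(\tilde H,\tilde M)$ is the unique minimizer of \eqref{eq:P} with noiseless data.
\end{corollary}

\begin{theorem}[Additive Noise and Outliers]\label{thm:robust}
There are absolute constants $\Lambda,C,c>0$ such that, if $m\ge C(k+n)$, the following holds with probability at least $1-e^{-cm}$. For all $\vh^\natural,\vm^\natural$ and all $y\in\R^m$, every minimizer of \eqref{eq:Ppen} satisfies
\[
\err(\widehat H,\widehat M)\le \frac Cm\min_{|\cO|\le cm}\sum_{\ell\notin\cO}|y_\ell-\tilde y_\ell| .
\]
\end{theorem}

By comparison, \cite[Theorem 1]{AAH19} gives Frobenius error $O(\sigma\|\xi\|_\infty^{1/2})$ for one fixed pair when $m\gtrsim(k+n)\log^2m$. The order $k+n$ is optimal by a dimension count. The linear dependence on the noise is optimal for any estimator, because $(1+\epsilon)\tilde y$ is the noiseless data of $(1+\epsilon)(\tilde H,\tilde M)$, a pair at distance $2\epsilon\sigma$ from the truth.

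It remains to find the best constant in front of $k+n$. Take independent random variables $g_1,g_2$ and $\zeta_{j,i}$ ($j=1,2$; $i\ge1$), where each $\zeta_{j,i}$ is standard Gaussian over $\F$ and each $g_j$ is the modulus of such a Gaussian. Let $\cL$ be the $\F$-valued $L^2$ space they generate. Let $\cF_i$ be the $\sigma$-algebra generated by $g_1,g_2$ and the $\zeta_{j,i'}$ with $i'\le i$.

Fix an orthonormal basis $e_1,e_2,\dots$ of $\cL$ consisting of real polynomials, such that $e_i$ is $\cF_{i-1}$-measurable. To obtain one, list the monomials in $g_1,g_2$ and the real coordinates of the $\zeta_{j,i}$ so that the $i$th is $\cF_{i-1}$-measurable, and apply Gram--Schmidt. Such a list exists because infinitely many monomials involve only $g_1,g_2$. For $\kappa=(\kappa_1,\kappa_2)\in(0,\infty)^2$, define an isometry $S_j$ and an operator $T_j$ on $\cL$ by
\[
S_je_i=\zeta_{j,i},\qquad T_j=S_j+\sqrt{\kappa_j}\,I .
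\]
Let $\cK$ be the set of $\kappa$ for which there is a random variable $\lambda\ge0$, with $\lambda/g_1^2$ and $\lambda/g_2^2$ bounded, such that
\begin{equation}\label{eq:K}
\E\lambda=1,\qquad T_j^*\Big(\frac{\lambda}{g_j}\Big)=0,\qquad T_j^*\,\frac{\lambda}{g_j^2}\,T_j\preceq I\qquad(j=1,2).
\end{equation}
In the last condition $\lambda/g_j^2$ acts by multiplication. For each $\kappa$ this is a convex feasibility problem in $\lambda$. For $0<\rho<1$ put
\[
\delta^\star(\rho)=\inf\{\delta>0:(\rho/\delta,(1-\rho)/\delta)\in\cK\}.
\]

\begin{theorem}[Sharp Phase Transition]\label{thm:sharp}
Let $0<\rho<1$. Then $0<\delta^\star(\rho)<\infty$. Suppose that $m\to\infty$ with $k/(k+n)\to\rho$ and $m/(k+n)\to\delta\in(0,\infty)$, and fix any deterministic sequence of signals.
\begin{enumerate}
\item[(i)] If $\delta>\delta^\star(\rho)$, there is a constant $C_{\rho,\delta}$ such that, with probability tending to one, for every $\xi$ every minimizer of \eqref{eq:P} satisfies $\err(\widehat H,\widehat M)\le C_{\rho,\delta}\,\sigma\|\xi\|_\infty$.
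\item[(ii)] If $\delta<\delta^\star(\rho)$, then with probability tending to one $(\tilde H,\tilde M)$ is not a minimizer of \eqref{eq:P} with noiseless data.
\end{enumerate}
\end{theorem}

In particular, $\delta^\star$ does not depend on the choice of basis. The characterization \eqref{eq:K} yields numerical bounds in both directions.

\begin{proposition}\label{prop:numbers}
Every $\kappa\in\cK$ has $\max_j\kappa_j\le0.151$ if $\F=\R$, and $\max_j\kappa_j\le0.090$ if $\F=\C$. If $\F=\R$, then $\kappa\notin\cK$ when $\min_j\kappa_j>0.0284$, and $\kappa\in\cK$ when $\max_j\kappa_j\le1/125$. In particular, $17.6\le\delta^\star(1/2)\le62.5$ in the real case.
\end{proposition}

We do not have a closed form for $\delta^\star$. Theorem \ref{thm:sharp} is asymptotic and makes no claim about small dimensions, and we do not treat deterministic subspaces.

\section{Proof of Theorems \ref{thm:stable} and \ref{thm:robust}}\label{sec:stable}

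Operations on vectors in $\F^m$ are entrywise. We write $\E_m[u]=\frac1m\sum_\ell u_\ell$ and $\|u\|_m=\E_m[|u|^2]^{1/2}$. An $m\times N$ matrix $A$ is viewed as a map from Euclidean space to $(\F^m,\|\cdot\|_m)$, with norm $\|A\|_{\op}$ and adjoint $A^\dagger=A^*/m$.

Both programs are homogeneous in $y$, so we take $\sigma=1$. Write $(a_{1,\ell},a_{2,\ell})=(b_\ell,c_\ell)$ and $(\tilde H,\tilde M)=(h_1h_1^*,h_2h_2^*)$ with unit vectors $h_j$. Set $g_{j,\ell}=|a_{j,\ell}^*h_j|$. For $H,M\succeq0$, decompose the differences $\Delta_1=H-\tilde H$ and $\Delta_2=M-\tilde M$ as
\[
\Delta_j=\alpha_jh_jh_j^*+h_jx_j^*+x_jh_j^*+Z_j,\qquad x_j\perp h_j,\quad Z_jh_j=0,\quad Z_j\succeq0 .
\]
Put
\[
\alpha=\alpha_1+\alpha_2,\qquad |x|^2=|x_1|^2+|x_2|^2,\qquad z=\Tr Z_1+\Tr Z_2,\qquad t=\Tr\Delta_1+\Tr\Delta_2=\alpha+z .
\]
On the indices where $g_1g_2>0$ we have
\begin{equation}\label{eq:D}
D:=\frac{u_1}{g_1^2}+\frac{u_2}{g_2^2}-2=\alpha+L+Q,\qquad
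L=\sum_j\frac{2\re\big(\overline{a_j^*h_j}\,a_j^*x_j\big)}{g_j^2},\qquad Q=\sum_j\frac{a_j^*Z_ja_j}{g_j^2}\ge0 .
\end{equation}

Let $\gamma,c_0\in(0,1]$. We call $\lambda,\omega\in\R_+^m$, supported on these indices, \emph{$(\gamma,c_0)$-admissible} if for all $x_j,Z_j$ as above
\begin{align}
&\E_m[\lambda]=1,&&\E_m[\lambda Q]\le(1-\gamma)z,&&|\E_m[\lambda L]|\le\tfrac14c_0\gamma|x|,\label{eq:W1}\\
&\E_m[\omega]\le1,&&\E_m[\omega Q]\le z,&&\E_m[\omega L_-]\ge c_0|x| .\label{eq:W2}
\end{align}
Thus $\lambda$ is an inexact dual certificate, and $\omega$ makes up for the inexactness. All our recovery statements follow from the next lemma, which is proved in Section \ref{sec:key}.

\begin{lemma}\label{lem:key}
If $\lambda,\omega$ are $(\gamma,c_0)$-admissible, then all $H,M\succeq0$ with $\Tr H=\Tr M$ satisfy
\[
\err(H,M)\le\frac{17}{c_0\gamma}\Big(t+3\,\E_m[(\lambda+\omega)D_-]\Big).
\]
\end{lemma}

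The equality of traces is what gives a linear rate. Without it, $t$ grows only quadratically along the curve $(a\tilde H,a^{-1}\tilde M)$.

Apply the lemma to a minimizer of \eqref{eq:P}. The pair $(1+\|\xi_+\|_\infty)(\tilde H,\tilde M)$ is feasible, so $t\le2\|\xi_+\|_\infty$. The AM--GM inequality gives $D+2\ge2\sqrt{u_1u_2}/(g_1g_2)\ge2(1+\xi)$, so $D_-\le2\xi_-$. Hence
\begin{equation}\label{eq:hard}
\err(\widehat H,\widehat M)\le\frac{17}{c_0\gamma}\Big(2\|\xi_+\|_\infty+6\,\E_m[(\lambda+\omega)\xi_-]\Big)\le\frac{238}{c_0\gamma}\|\xi\|_\infty .
\end{equation}

\subsection{Admissible Weights for All Signals}

We use a uniform law of large numbers, proved in Appendix A.

\begin{lemma}\label{lem:lln}
Let $\Psi:\F^4\to\R$ be continuous with $\Psi(v)=O(1+|v|^2)$, and let $\epsilon>0$. There are $C,c>0$, depending only on $\Psi$ and $\epsilon$, such that the following holds with probability at least $1-e^{-cm}$ when $m\ge C(k+n)$. For all $h_j,x_j$ of norm at most one, $\E_m[\Psi(a_1^*h_1,a_2^*h_2,a_1^*x_1,a_2^*x_2)]$ is within $\epsilon$ of its expectation.
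\end{lemma}

Fix a nonzero continuous function $\varphi_0:\R\to[0,1]$ supported in $[2,3]$. Let $\varphi=\varphi_0(g_1)\varphi_0(g_2)$, and let $p_0>0$ be the expectation of an entry of $\varphi$. Suppose that $x_j\perp h_j$ and $|x|=1$. Given $g_1,g_2\in[2,3]$, an entry of $L$ is centered Gaussian with variance $\frac4\beta\sum_j|x_j|^2/g_j^2\in[\frac29,1]$. Therefore
\[
\E[\varphi L]=0,\qquad \E[\varphi L_-]\ge0.18\,p_0,\qquad \E[\varphi L^2]\le p_0,\qquad \E[\varphi|a_j^*x_j|^2/g_j^2]\le p_0/4 .
\]
Apply Lemma \ref{lem:lln} to these functions and to $\varphi$, with $\epsilon=p_0/200$. Deleting a set $\cO$ of at most $cm$ indices changes $\E_m[\varphi]$ by at most $c$. By Cauchy--Schwarz it changes $\E_m[\varphi L]$ and $\E_m[\varphi L_-]$ by at most $\sqrt{2c}$. So for a small absolute constant $c$, simultaneously for all $h_1,h_2$ and all $|\cO|\le cm$, the weights
\begin{equation}\label{eq:weights}
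\lambda=\omega=\frac{\varphi\one_{\cO^c}}{\E_m[\varphi\one_{\cO^c}]}\le\frac2{p_0}\one_{\cO^c}
\end{equation}
are $(\frac12,\frac18)$-admissible. The bound on $\E_m[\lambda Q]$ follows by diagonalizing $Z_j$. Substituting \eqref{eq:weights} into \eqref{eq:hard} proves Theorem \ref{thm:stable}.

\subsection{The Penalized Program}

Take $\Lambda=6/p_0$, let $|\cO|\le cm$, and let $(\widehat H,\widehat M)$ minimize \eqref{eq:Ppen}. Write $\hat r=r(\widehat H,\widehat M;\tilde y)$. Since $(u_1+\hat r)(u_2+\hat r)\ge g_1^2g_2^2$, AM--GM gives $D+\hat r(g_1^{-2}+g_2^{-2})\ge0$. Thus $\hat r\ge2D_-$ on the support of \eqref{eq:weights}, and Lemma \ref{lem:key} gives
\[
\err(\widehat H,\widehat M)\le272\big(t+\Lambda\E_m[\one_{\cO^c}\hat r]\big).
\]
The function $r_\ell$ is $1$-Lipschitz in each of $y_\ell,u_{1,\ell},u_{2,\ell}$, and $r(\tilde H,\tilde M;\tilde y)=0$. Compare the objective values of $(\widehat H,\widehat M)$ and $(\tilde H,\tilde M)$, using the Lipschitz bound in $y$ off $\cO$ and in $u$ on $\cO$. This yields
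\[
t+\Lambda\E_m[\one_{\cO^c}\hat r]\le2\Lambda\E_m[\one_{\cO^c}|y-\tilde y|]+\Lambda\sum_j\E_m[\one_\cO|a_j^*\Delta_ja_j|].
\]
For a unit vector $v$ and any $K$,
\[
\E_m[\one_\cO|a_j^*v|^2]\le2K^2c+2\E_m[(|a_j^*v|-K)_+^2].
\]
Choose $K$ large, apply Lemma \ref{lem:lln}, and then decrease $c$, so that this is at most $1/(544\Lambda)$ for all $v$. Diagonalizing $\Delta_j$ gives $\Lambda\sum_j\E_m[\one_\cO|a_j^*\Delta_ja_j|]\le\err(\widehat H,\widehat M)/544$. This term is absorbed on the left, and Theorem \ref{thm:robust} follows.

\section{Proof of Theorem \ref{thm:sharp}}

The signals are now fixed. Identify $h_j^\perp$ with $\F^{N_j}$, where $N_1=k-1$ and $N_2=n-1$, and define
\[
(A_jx_j)_\ell=\overline{a_{j,\ell}^*h_j}\;a_{j,\ell}^*x_j/g_{j,\ell}.
\]
Then $A_1,A_2$ are independent standard Gaussian matrices, independent of $g_1,g_2$, and
\[
L=\sum_j\frac{2\re A_jx_j}{g_j},\qquad Q=\sum_j\frac{\operatorname{diag}(A_jZ_jA_j^*)}{g_j^2}.
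\]
We have $N_j/m\to\kappa_j$, where $\kappa=(\rho/\delta,(1-\rho)/\delta)$. Limits and $o(1)$ terms in this section are in probability, and ``w.h.p.'' means with probability tending to one. W.h.p.\ $\|A_j\|_{\op}\le2+\sqrt{\kappa_j}$.

\subsection{The Limit Operators}

We first realize the variables defining $\cL$ inside the finite problem. We will construct vectors $\zeta_{j,i}^{(m)}\in\F^m$ such that the $m$ rows of $(g_1,g_2,(\zeta^{(m)}_{j,i})_{j,i})$ are i.i.d.\ copies of $(g_1,g_2,(\zeta_{j,i})_{j,i})$. For $f\in\cL$, let $f^{(m)}\in\F^m$ be the result of evaluating $f$ on these rows.

Proceed by induction on $i\le i_m=\min(m,N_1,N_2)$. The vector $e_i^{(m)}$ depends only on $g_1,g_2$ and the steps before $i$. Let $\hat e_1,\dots,\hat e_i$ be the Gram--Schmidt orthonormalization of $e_1^{(m)},\dots,e_i^{(m)}$ in $\|\cdot\|_m$. These vectors are almost surely linearly independent. Let $P_i$ project onto their orthogonal complement. Let $\Pi_{j,i}$ project onto the orthogonal complement of $v_{j,1},\dots,v_{j,i}\in\F^{N_j}$, where the unit vector $v_{j,i}$, the scalar $\chi_{j,i}>0$ and the vector $\zeta_{j,i}^{(m)}$ are defined by
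\[
\Pi_{j,i-1}A_j^\dagger\hat e_i=\chi_{j,i}v_{j,i},\qquad \zeta_{j,i}^{(m)}=P_iA_jv_{j,i}+(I-P_i)\zeta'_{j,i}.
\]
Here $P_0$ and $\Pi_{j,0}$ are identities, and the $\zeta'_{j,i}$ are fresh standard Gaussian vectors. For $i>i_m$ take $\zeta_{j,i}^{(m)}=\zeta'_{j,i}$. Define the contraction $V_j:\cL\to\F^{N_j}$ by $V_je_i=v_{j,i}$ for $i\le i_m$, and $V_je_i=0$ otherwise.

\begin{lemma}\label{lem:model}
The rows are i.i.d.\ copies as claimed. Given $g_1,g_2$ and the first $i$ steps, the matrices $A_j\Pi_{j,i}$ are distributed as $P_iG_j\Pi_{j,i}$, with $G_1,G_2$ independent standard Gaussian matrices. For each $f\in\cL$,
\begin{equation}\label{eq:track}
\|A_jV_jf-(T_jf)^{(m)}\|_m\to0,\qquad |A_j^\dagger f^{(m)}-V_jT_j^*f|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Assume the conditional statement for $i-1$, and drop the index $j$. The vector $\hat e_i$ is known and lies in the range of $P_{i-1}$. Hence $\chi_iv_i=\Pi_{i-1}G^*\hat e_i/m$ is Gaussian with covariance $\Pi_{i-1}/m$, and it is independent of $P_iG$. Moreover,
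\[
Av_i=\chi_i\hat e_i+P_iGv_i,\qquad A\Pi_i=P_iG\Pi_i ,
\]
and $P_iGv_i$ and $P_iG\Pi_i$ are conditionally independent. So $\zeta_i^{(m)}$ is standard Gaussian and independent of the past, and the conditional statement holds for $i$.

For fixed $i$ we have $\chi_i\to\sqrt\kappa$ and $\|(I-P_i)\zeta_i^{(m)}\|_m\to0$. The law of large numbers gives $\|\hat e_i-e_i^{(m)}\|_m\to0$. This proves the first limit in \eqref{eq:track} for $f=e_i$.

Next, $A^\dagger\hat e_i$ lies in the span of $v_1,\dots,v_i$. Its coefficient on $v_{i'}$ is $\E_m[\overline{Av_{i'}}\,\hat e_i]$, which tends to $\E[\overline{Te_{i'}}\,e_i]$. The latter vanishes for $i'>i$, since $e_i$ is $\cF_{i-1}$-measurable. This proves the second limit for $f=e_i$. Both limits extend to $\cL$ by density, because the operators are bounded w.h.p.\ and $\|f^{(m)}\|_m\to\|f\|$.
\end{proof}

\subsection{Failure Below the Threshold}\label{sec:fail}

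We show that if $(\tilde H,\tilde M)$ minimizes the noiseless program with probability bounded away from zero along a subsequence, then $\kappa\in\cK$. This proves (ii). Together with Theorem \ref{thm:stable}, it also gives $\delta^\star<\infty$. Proposition \ref{prop:numbers} gives $\delta^\star>0$.

Write the constraints as $\log u_1+\log u_2\ge2\log\tilde y$. Slater's condition holds, and these concave functions are differentiable at $(\tilde H,\tilde M)$. If this pair is a minimizer, the KKT conditions give $\lambda_m\in\R_+^m$ such that each matrix $I-\E_m[\lambda_ma_ja_j^*/g_j^2]$ is positive semidefinite and annihilates $h_j$. Equivalently, for all $v\in\F^{N_j}$,
\begin{equation}\label{eq:KKT}
\E_m[\lambda_m]=1,\qquad\E_m[(\lambda_m/g_j)A_jv]=0,\qquad\E_m[(\lambda_m/g_j^2)|A_jv|^2]\le|v|^2 .
\end{equation}
W.h.p.\ every row of $A_j$ has squared norm at least $\kappa_jm/2$. Taking $v$ along the adjoint of a row then gives $\lambda_m\le Kg_0^2$, where $g_0=\min(g_1,g_2)$ and $K=2/\min_j\kappa_j$.

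Put the problems on one probability space. Pass to a subsequence along which, almost surely, the row bound eventually holds, \eqref{eq:track} holds for every $e_i$, and the empirical laws of the rows converge weakly and with all moments. With positive probability, \eqref{eq:KKT} is solvable for infinitely many of these $m$. Fix such an outcome.

The joint empirical laws of $\lambda_m/g_0^2\in[0,K]$ and the rows are tight. Along a further subsequence they converge to the law of some $(W,g_1,g_2,(\zeta_{j,i}))$. Set
\[
\lambda=g_0^2\,\E[W\mid g_1,g_2,(\zeta_{j,i})].
\]
Let $f$ be a finite combination of the $e_i$, and take $v=V_jf$ in \eqref{eq:KKT}. Since $\lambda_m/g_j^2\le K$, we may replace $A_jV_jf$ by $(T_jf)^{(m)}$ with vanishing error. The resulting integrands are almost everywhere continuous and have polynomial growth in finitely many coordinates. Passing to the limit gives
\[
\E\lambda=1,\qquad\E[(\lambda/g_j)T_jf]=0,\qquad\E[(\lambda/g_j^2)|T_jf|^2]\le\|f\|^2 .
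\]
By density this is \eqref{eq:K}, so $\kappa\in\cK$.

\subsection{Transfer of the Operator Norm}

For the converse we must show that the operator inequality in \eqref{eq:K} survives at finite $m$, although the weights depend on $A_j$. In this subsection we fix $j$ and drop it from the notation.

\begin{lemma}\label{lem:edge}
Let $d\ge0$ be a bounded random variable with $T^*dT\preceq I$. Then $\E[d(1+\psi)^2]\le1$ for every real $\psi\in\cL$ with $\E\psi^2=\kappa$.
\end{lemma}

\begin{proof}
By density we may assume that $\psi$ is a polynomial, measurable with respect to some $\cF_R$. Let $i>R$, and define $Uf=\kappa^{-1/2}\psi\,Sf$. If $f\perp e_1,\dots,e_{i-1}$, then $Sf$ is a centered Gaussian of variance $\|f\|^2$, independent of $\cF_{i-1}$. Hence $\|Uf\|=\|f\|$ and $Uf\perp e_1,\dots,e_i$. It follows that $e_i,Ue_i,U^2e_i,\dots$ are orthonormal.

The unit vector $f=i^{-1/2}\sum_{q=0}^{i-1}U^qe_i$ satisfies $\|f-Uf\|=\sqrt{2/i}$. Therefore $\|Tf-(1+\psi)Sf\|\to0$ as $i\to\infty$. Here $Sf$ is standard Gaussian and independent of $\cF_{i-1}$, and $\E[d\mid\cF_{i-1}]\to d$ in $L^2$. So $\E[d|Tf|^2]\to\E[d(1+\psi)^2]$, and the left side is at most $1$.
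\end{proof}

The next estimate, proved in Appendix A, is the usual bound for the upper spectral edge of a sample covariance matrix; compare \cite{SC95}.

\begin{lemma}\label{lem:gauss}
Fix $K,s,\epsilon>0$ with $sK<1$. Let $G$ be an $m\times N$ standard Gaussian matrix over $\F$, with $N=O(m)$. For all large $m$, every deterministic $d\in[0,K]^m$ and every orthogonal projection $P$,
\[
\PP\Big(\|d^{1/2}PG\|_{\op}>\Big(\frac N{ms}+\E_m\Big[\frac d{1-sd}\Big]\Big)^{1/2}+\epsilon\Big)\le e^{-m\epsilon^2/(8K)} .
\]
\end{lemma}

\begin{lemma}\label{lem:transfer}
Let $d\ge0$ be a bounded random variable with $T^*dT\preceq I$. Then $\|(d^{(m)})^{1/2}A\|_{\op}\le1+o(1)$.
\end{lemma}

\begin{proof}
We may assume $d\ne0$. Truncating $d$ just below its essential supremum preserves the hypothesis and changes the norm by an arbitrarily small amount. So we may assume that $d$ attains its essential supremum $K$ with positive probability. For $0<s<1/K$ let $\psi_s=sd/(1-sd)$. As $s$ increases, $\E\psi_s^2$ increases continuously from $0$ to $\infty$. Choose $s$ with $\E\psi_s^2=\kappa$. By Lemma \ref{lem:edge},
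\begin{equation}\label{eq:edge}
\frac\kappa s+\E\frac d{1-sd}=\E\Big[\frac{\psi_s^2}s+\frac d{1-sd}\Big]=\E[d(1+\psi_s)^2]\le1 .
\end{equation}
Fix $\epsilon>0$. We first bound the norm off finitely many directions, and then rule out outliers.

\textbf{Step 1.} Let $\eta>0$ be small. Choose $R$ so that $d_R=\E[d\mid\cF_R]$ satisfies $\PP(d>d_R+\eta)<\eta$. For $J\subset\{1,\dots,m\}$, let $d_J$ equal $K$ on $J$ and $\min(d_R^{(m)}+\eta,K)$ off $J$. W.h.p.\ $d^{(m)}\le d_J$ for some $J$ with $|J|\le\eta m$. By \eqref{eq:edge}, Jensen's inequality and the law of large numbers, w.h.p.\ all $J$ of this size satisfy
\[
\frac N{ms}+\E_m\Big[\frac{d_J}{1-sd_J}\Big]\le1+O(\eta),
\]
with an implied constant depending only on $s$ and $K$.

The vectors $d_J$ are determined by $g_1,g_2$ and the first $R$ steps. Condition on these, and apply Lemmas \ref{lem:model} and \ref{lem:gauss} with a union bound over the at most $e^{m\eta\log(e/\eta)}$ sets $J$. If $\eta$ is small enough, then w.h.p.
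\begin{equation}\label{eq:bulk}
\|(d^{(m)})^{1/2}A\Pi_R\|_{\op}\le1+\epsilon .
\end{equation}

\textbf{Step 2.} Let $\Sigma=A^\dagger d^{(m)}A$. Iterating \eqref{eq:track} shows that, for fixed $q$ and $i$,
\[
v_i^*\Sigma^qv_i\to\langle e_i,(T^*dT)^qe_i\rangle\le1 .
\]
Suppose that $\|(d^{(m)})^{1/2}A\|_{\op}\ge1+2\epsilon$, and let $v$ be a unit top eigenvector of $\Sigma$. By \eqref{eq:bulk}, $|(I-\Pi_R)v|\ge\epsilon/C_1$, where $C_1=\sqrt K(2+\sqrt\kappa)$. Then
\[
\sum_{i\le R}v_i^*\Sigma^qv_i\ge(1+2\epsilon)^{2q}\epsilon^2/C_1^2 .
\]
For a large fixed $q$ the right side exceeds $R+1$, whereas the left side is at most $R+o(1)$. So the supposed event has vanishing probability.
\end{proof}

\subsection{Recovery Above the Threshold}

Let $\delta>\delta^\star(\rho)$. Choose $\delta'<\delta$ such that $\kappa'=(\rho/\delta',(1-\rho)/\delta')\in\cK$, and let $\lambda^\star$ solve \eqref{eq:K} for $\kappa'$. By \eqref{eq:hard}, it suffices to find admissible weights w.h.p., with $\gamma$ and $c_0$ independent of $m$.

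Proposition \ref{prop:numbers} gives $\beta(\kappa_1+\kappa_2)<1/2$. The weights $\omega$ are then supplied by the following lemma, proved in Appendix A.

\begin{lemma}\label{lem:omega}
If $\beta(\kappa_1+\kappa_2)<1/2$, there is $c_0\in(0,1]$ such that w.h.p.\ some $\omega\in\R_+^m$ satisfies \eqref{eq:W2}.
\end{lemma}

It remains to construct $\lambda$. Condition \eqref{eq:K} has no spectral gap. We create one by using the surplus measurements to select rows on which $g_1,g_2$ are slightly larger than usual.

Fix $\theta\in(\delta'/\delta,1)$. For a large $K$, put $\eta=\log(1/\theta)/(6K^2)\le1$. The density of $g_j$ is proportional to $a^{\beta-1}e^{-\beta a^2/2}$. At a point $(1+\eta)a$ with $a\le K$, the density of $(1+\eta)g_j$ is therefore at most $e^{3\eta K^2}$ times that of $g_j$. So, as measures,
\[
\theta\,\PP\big((1+\eta)(g_1,g_2)\in\cdot\,,\ \max_jg_j\le K\big)\le\PP\big((g_1,g_2)\in\cdot\,\big).
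\]
We can thus generate each row of $(g_1,g_2)$ as follows, independently of $A_1,A_2$. Mark the row with probability $\theta$, and draw an independent pair $(g_1',g_2')$ with the law of $(g_1,g_2)$. If the row is marked and $\max_jg_j'\le K$, set $g_j=(1+\eta)g_j'$. Otherwise draw $(g_1,g_2)$ from the normalized difference of the two measures above.

W.h.p.\ at least $m'=\lfloor m\delta'/\delta\rfloor$ rows are marked. The first $m'$ of them, with the values $g_j'$ and the corresponding submatrices $A_j'$, form an instance of our model with $N_j/m'\to\kappa_j'$. Let $\lambda'=(\lambda^\star)^{(m')}$ in this instance. Lemmas \ref{lem:model} and \ref{lem:transfer} give
\[
\E_{m'}[\lambda']\to1,\qquad|A_j'^\dagger(\lambda'/g_j')|\to0,\qquad\|(\lambda'/g_j'^2)^{1/2}A_j'\|_{\op}\le1+o(1).
\]
Let $\lambda$ be proportional to $\lambda'\one\{\max_jg_j'\le K\}$ on these $m'$ rows and zero elsewhere, normalized so that $\E_m[\lambda]=1$.

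Since $\lambda^\star/g_j^2$ is bounded, the truncation has little effect:
\[
\E\big[\lambda^\star\one\{\max_ig_i>K\}\big]+\big\|(\lambda^\star/g_j)\one\{\max_ig_i>K\}\big\|=O(e^{-K^2/8}).
\]
On the support of $\lambda$ we have $g_j=(1+\eta)g_j'$. Hence, uniformly in $x_j$ and $Z_j$,
\[
\E_m[\lambda Q]\le\frac{1+O(e^{-K^2/8})+o(1)}{(1+\eta)^2}\,z,\qquad|\E_m[\lambda L]|\le\big(O(e^{-K^2/8})+o(1)\big)|x| .
\]
The implied constants and $c_0$ do not depend on $K$, while $\eta$ is of order $K^{-2}$. For a sufficiently large fixed $K$, condition \eqref{eq:W1} therefore holds w.h.p.\ with $\gamma=\eta$. This proves (i) and completes the proof of Theorem \ref{thm:sharp}.

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

Let $\epsilon=c_0\gamma/4$ and $N=\E_m[(\lambda+\omega)D_-]$. By \eqref{eq:D} and \eqref{eq:W1},
\[
-N\le\E_m[\lambda D]\le\alpha+\epsilon|x|+(1-\gamma)z=t-\gamma z+\epsilon|x| .
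\]
So $U:=t+N+\epsilon|x|$ satisfies $0\le\gamma z\le U$, and also $\alpha\le t\le U$. From $-L=-D+\alpha+Q$ we get $L_-\le D_-+U+Q$. Then \eqref{eq:W2} gives
\[
c_0|x|\le N+U+z\le N+\frac2\gamma U\le\frac2\gamma\Big(t+\frac32N\Big)+\frac{c_0}2|x| .
\]
In particular $t+\frac32N\ge0$. With $R=t+3N$, we obtain
\[
|t|\le R,\qquad|x|\le\frac{4R}{c_0\gamma},\qquad U\le2R,\qquad z\le\frac{2R}\gamma .
\]
Finally, $\Tr H=\Tr M$ means that $\alpha_j+\Tr Z_j=t/2$ for both $j$. Therefore
\[
\err(H,M)\le\sum_j\big(|\alpha_j|+2|x_j|+\Tr Z_j\big)\le|t|+2z+2\sqrt2|x|\le\frac{17R}{c_0\gamma}.
\]
This proves the lemma.

\section*{Appendix A. Proofs of Lemmas \ref{lem:lln}, \ref{lem:gauss} and \ref{lem:omega}}

We use Gaussian concentration: a $1$-Lipschitz function of a standard Gaussian vector exceeds its mean by $a$ with probability at most $e^{-a^2/2}$. We also use two comparison inequalities for continuous centered Gaussian processes on compact index sets.
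\begin{itemize}
\item Sudakov--Fernique (see \cite{Ver18}): if $\E(X_a-X_b)^2\le\E(Y_a-Y_b)^2$ for all $a,b$, then $\E\max X\le\E\max Y$.
\item Gordon \cite{Gor85}: if $\E X_{x,u}X_{x',u'}\ge\E Y_{x,u}Y_{x',u'}$ for all indices, with equality when $x=x'$, then $\E\min_x\max_uX\ge\E\min_x\max_uY$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:lln}]
Let $\Gamma:\F^4\to\R$ be Lipschitz. For fixed $h_j,x_j$, both $\E_m[\Gamma]$ and $\|\Gamma\|_m$ are $O(m^{-1/2})$-Lipschitz functions of the Gaussian entries. They are therefore within $\epsilon$ of $\E\Gamma$ and $(\E\Gamma^2)^{1/2}$, except with probability $O(e^{-cm})$.

With probability $1-O(e^{-cm})$, the two matrices with rows $a_{j,\ell}^*$ have $\|\cdot\|_{\op}\le3$. On this event all four quantities are Lipschitz in $(h_j,x_j)$, with dimension-free constants. A union bound over a net of size $e^{O(k+n)}$ proves the lemma for $\Gamma$ and for $\Gamma^2$.

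Now, for any $K\ge1$, there is a compactly supported Lipschitz $\Gamma$ with $|\Psi-\Gamma|\le\epsilon+C_\Psi(|v|-K)_+^2$, where $C_\Psi$ does not depend on $K$. The last function is the square of a Lipschitz function, and its expectation tends to zero uniformly as $K\to\infty$. The lemma follows after adjusting $\epsilon$ and the constants.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
First let $\F=\R$. For $u\in d^{1/2}\{|u|\le1\}$ and unit vectors $v$, compare $X=u^\top Gv$ with $Y=u^\top\zeta+|u|\,v^\top\zeta'$, where $\zeta,\zeta'$ are independent standard Gaussian vectors. The squared increment of $Y$ minus that of $X$ is
\[
|u-u'|^2-2v^\top v'\,(|u||u'|-u^\top u')\ge(|u|-|u'|)^2\ge0 .
\]
Also $\max Y=\max_{|f|\le|\zeta'|}|d^{1/2}(\zeta+f)|$. Cauchy--Schwarz gives the entrywise bound
\begin{equation}\label{eq:cs}
d(\zeta+f)^2\le\frac{f^2}s+\frac{d\,\zeta^2}{1-sd}.
\end{equation}
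So Sudakov--Fernique and Jensen's inequality give $\E\|d^{1/2}G\|_{\op}\le(N/(ms)+\E_m[d/(1-sd)])^{1/2}$.

Now let $\F=\C$. Wick's formula writes $\E\Tr(G^*dG)^q$ as a sum of nonnegative terms, which form a subset of the terms in the real case. Writing $G_\R$ for a real Gaussian matrix and using concentration, we get
\[
\E\|d^{1/2}G\|_{\op}\le N^{1/(2q)}\Big(\E\|d^{1/2}G_\R\|_{\op}+O\big(\sqrt{Kq/m}\big)\Big).
\]
With $q=\lceil\log^2m\rceil$, this is the real bound up to $o(1)$, uniformly in $d$.

In both cases $PG=\E[G\mid PG]$, so inserting $P$ does not increase the expected norm. Finally, $\|d^{1/2}PG\|_{\op}$ is $\sqrt{K/m}$-Lipschitz in $G$, and concentration finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:omega}]
For a small $\epsilon>0$, let $J=\{\ell:g_{1,\ell},g_{2,\ell}\in[\epsilon,1/\epsilon]\}$. If $\omega$ is a sufficiently small constant multiple of $\one_J$, the first two conditions in \eqref{eq:W2} hold w.h.p. Since $L$ is odd in $x$, it remains to bound $\min_{|x|=1}\E_m[\one_JL_+]$ below by a positive constant.

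Condition on $g_1,g_2$. Viewing $x_j$ as a vector in $\R^{\beta N_j}$, we have $\sqrt\beta\re A_jx_j=G_jx_j$ with $G_j$ real standard Gaussian. For $u\in[0,1]^m$ supported on $J$, put $w_j=u/g_j$. Then
\[
\tfrac12\sqrt\beta\,m\,\E_m[\one_JL_+]=\max_u\sum_jw_j^\top G_jx_j .
\]
With independent real standard Gaussians $\zeta_j,\zeta_j',\zeta_j''$ of the appropriate dimensions, let
\[
X_{x,u}=\sum_j\big(w_j^\top G_jx_j+\zeta_j''|w_j||x_j|\big),\qquad Y_{x,u}=\sum_j\big(|x_j|\,w_j^\top\zeta_j+|w_j|\,x_j^\top\zeta_j'\big).
\]
The difference of their covariances is $\sum_j(|w_j||w_j'|-w_j^\top w_j')(|x_j||x_j'|-x_j^\top x_j')$, so Gordon's inequality applies. The terms with $\zeta_j''$ contribute $O(\sqrt m)$.

Given $x$ with $|x|=1$, define the vectors
\[
\tau=\Big(\sum_j\frac{|x_j|^2}{g_j^2}\Big)^{1/2},\qquad W=\frac1\tau\sum_j\frac{|x_j|\zeta_j}{g_j},\qquad\widehat W=\one_J\min(W_+,1/\epsilon).
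\]
The entries of $W$ are i.i.d.\ standard normal. Since $\tau\ge\epsilon$ on $J$, we may choose $u=\epsilon^2\widehat W/\tau$. Using $|\zeta_j'|^2/m\to\beta\kappa_j$ and Cauchy--Schwarz, we get
\[
\frac1mY_{x,u}\ge\epsilon^2\Big(\E_m[W\widehat W]-\sqrt{\beta(\kappa_1+\kappa_2)}\,\|\widehat W\|_m\Big)-o(1).
\]
The bracket depends on $x$ only through the point $(|x_1|,|x_2|)$ of a quarter circle. By equicontinuity, the law of large numbers holds for it uniformly and in $L^1$. Its limit does not depend on $x$, and as $\epsilon\to0$ this limit tends to $\frac12-\sqrt{\beta(\kappa_1+\kappa_2)/2}>0$.

So for a small fixed $\epsilon$, the conditional expectation of $\min_{|x|=1}\E_m[\one_JL_+]$ is w.h.p.\ bounded below by a positive constant. This minimum is $O(m^{-1/2})$-Lipschitz in $(G_1,G_2)$, and concentration finishes the proof.
\end{proof}

\section*{Appendix B. Proof of Proposition \ref{prop:numbers}}

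This proof uses only \eqref{eq:K}, Lemma \ref{lem:edge} and \eqref{eq:cs}. Let $\phi$ and $\Phi$ be the standard normal density and distribution function.

\textbf{Necessary conditions.} Let $\lambda$ solve \eqref{eq:K}. Suppose that $\kappa_j>\E(g_j-1)_+^2$. Choose $a>0$ so that $\psi=(g_j-1)_++a$ has $\E\psi^2=\kappa_j$. Then $1+\psi>g_j$, so $\E[(\lambda/g_j^2)(1+\psi)^2]>\E\lambda=1$. This contradicts Lemma \ref{lem:edge}. Hence
\[
\kappa_j\le\E(g_j-1)_+^2=\begin{cases}4\Phi(-1)-2\phi(1)=0.1506\ldots,&\F=\R,\\ e^{-1}-\sqrt\pi\operatorname{erfc}(1)=0.0890\ldots,&\F=\C.\end{cases}
\]

From now on let $\F=\R$, and put $\bar g=2(g_1^{-2}+g_2^{-2})^{-1/2}$. The variables $g_j^{-2}$ have the L\'evy distribution, which is stable of index $1/2$, so $\bar g$ has the law of $g_1$. Suppose that both $\kappa_j$ exceed
\[
\E(\bar g/\sqrt2-1)_+^2=\tfrac32\operatorname{erfc}(1)-\frac1{e\sqrt\pi}=0.02839\ldots .
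\]
As before, there are $\psi_j$ with $\E\psi_j^2=\kappa_j$ and $1+\psi_j>\bar g/\sqrt2$. Then $\sum_j(1+\psi_j)^2/g_j^2>2$ almost surely. Multiplying by $\lambda$ and taking expectations contradicts Lemma \ref{lem:edge}.

\textbf{A sufficient condition.} Let $\kappa_1,\kappa_2\le0.008$. Put $c_j=\bar g/(2g_j)$, so that $c_1^2+c_2^2=1$ and, by symmetry, $\E[c_j^2\mid\bar g]=\frac12$. Let $\mu_i=\E[\bar g^{\,i}\one\{\bar g>1.6\}]$, $p=0.3$, $a=0.6$ and $\nu=p\Phi(a)\mu_2/4$. Numerically,
\[
\mu_0\approx0.10960,\quad\mu_1\approx0.22184,\quad\mu_2\approx0.46455,\quad\Phi(a)\approx0.72575,\quad\phi(a)\approx0.33322,
\]
which gives
\begin{equation}\label{eq:num}
\nu-\frac{p\,\Phi(a)\mu_0}{2(1-p)}>0.0082,\qquad\frac{\phi(a)^2\mu_1^2}{2\Phi(a)\mu_2}>0.00805 .
\end{equation}

Let $\mathcal W$ be the set of random variables $\omega\in[0,p]$ for which $\lambda=\omega\bar g^2/4$ satisfies $\E\lambda=\nu$ and $T_j^*(\lambda/g_j^2)T_j\preceq\nu I$ for $j=1,2$. This set is convex and weak-$*$ compact. Its image under $\omega\mapsto(T_j^*(\lambda/g_j))_{j=1,2}$ is convex and weakly compact. If the image contains zero, then the corresponding $\lambda/\nu$ solves \eqref{eq:K}. By separation, it suffices to find for each $f_1,f_2\in\cL$ some $\omega\in\mathcal W$ with $\sum_j\E[(\lambda/g_j)T_jf_j]\le0$.

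Let $Y_j=-S_jf_j/\|f_j\|$, or $Y_j=\zeta_{j,1}$ if $f_j=0$. These are independent standard normal variables, independent of $g_1,g_2$. Set
\[
Y=c_1Y_1+c_2Y_2,\qquad\omega=p\,\one\{\bar g>1.6,\ Y>-a\}.
\]
Then $\E\lambda=\nu$ and $\lambda/g_j^2=\omega c_j^2$. For a unit vector $f$, the variables $S_jf$ and $Y$ are, given $g_1,g_2$, jointly Gaussian with unit variances and some correlation $r$. Hence
\[
\E[(S_jf)^2\one\{Y>-a\}\mid g_1,g_2]=\Phi(a)-r^2a\phi(a)\le\Phi(a).
\]
By \eqref{eq:cs} with $s=1$ and the first inequality in \eqref{eq:num},
\[
\E[\omega c_j^2(T_jf)^2]\le\kappa_j+\frac{p\,\Phi(a)\mu_0}{2(1-p)}\le\nu .
\]
So $\omega\in\mathcal W$.

Finally, $\lambda/g_j=\omega c_j\bar g/2$ and $\E[Y_j\one\{Y>-a\}\mid g_1,g_2]=c_j\phi(a)$. Cauchy--Schwarz and the second inequality in \eqref{eq:num} give
\[
\E[(\lambda/g_j)T_jf_j]\le p\,\|f_j\|\Big(-\frac{\phi(a)\mu_1}4+\sqrt{\frac{\kappa_j\Phi(a)\mu_2}8}\Big)\le0 .
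\]
Thus $\kappa\in\cK$. Taking $\kappa_1=\kappa_2=1/(2\delta)$ gives the stated bounds on $\delta^\star(1/2)$.

\begin{thebibliography}{99}\small

\bibitem{ASH19} E. Abbasi, F. Salehi and B. Hassibi. Universality in learning from linear measurements. arXiv:1906.08396, 2019.

\bibitem{AAH18} A. Ahmed, A. Aghasi and P. Hand. Blind deconvolutional phase retrieval via convex programming. \emph{NeurIPS}, 2018.

\bibitem{AAH19} A. Ahmed, A. Aghasi and P. Hand. Simultaneous phase retrieval and blind deconvolution via convex programming. \emph{J. Mach. Learn. Res.} 20(157):1--28, 2019. arXiv:1904.12680.

\bibitem{ALMT14} D. Amelunxen, M. Lotz, M. McCoy and J. Tropp. Living on the edge: phase transitions in convex programs with random data. \emph{Inf. Inference} 3, 2014.

\bibitem{BM11} M. Bayati and A. Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans. Inform. Theory} 57, 2011.

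\bibitem{Bol14} E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325, 2014.

\bibitem{CL14} E. Cand\`es and X. Li. Solving quadratic equations via PhaseLift when there are about as many equations as unknowns. \emph{Found. Comput. Math.} 14, 2014.

\bibitem{CSV13} E. Cand\`es, T. Strohmer and V. Voroninski. PhaseLift: exact and stable signal recovery from magnitude measurements via convex programming. \emph{Comm. Pure Appl. Math.} 66, 2013.

\bibitem{Gor85} Y. Gordon. Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.} 50, 1985.

\bibitem{Hand17} P. Hand. PhaseLift is robust to a constant fraction of arbitrary errors. \emph{Appl. Comput. Harmon. Anal.} 42, 2017.

\bibitem{LTW19} S. Li, G. Tang and M. Wakin. Simultaneous blind deconvolution and phase retrieval with tensor iterative hard thresholding. \emph{ICASSP}, 2019.

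\bibitem{LQZL25} X. Liang, Z. Qin, Z. Zhu and S. Li. Landscape analysis of simultaneous blind deconvolution and phase retrieval via structured low-rank tensor recovery. arXiv:2509.10834, 2025.

\bibitem{SC95} J. Silverstein and S. Choi. Analysis of the limiting spectral distribution of large dimensional random matrices. \emph{J. Multivariate Anal.} 54, 1995.

\bibitem{Ver18} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{YL23} G. Yang and E. Littwin. Tensor Programs IVb: adaptive optimization in the infinite-width limit. arXiv:2308.01814, 2023.

\end{thebibliography}

\end{document}
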